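# Secrecy Sum-Rates for Regularized Channel Inversion Precoding: A Proof by Geometric Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give an elementary proof of the theorem of Geraci, Egan, Yuan, Razi and Collings on the optimal large-system secrecy sum-rate of regularized channel inversion (RCI) precoding. In suitable orthonormal coordinates, a large square Gaussian channel acts as a first difference, and the RCI beam of each user is close to a geometric sequence. Summing one geometric series gives the transmit power, the interference and the information leakage together. The optimal regularization parameter then solves a quadratic equation. The proof uses no limit theorem from random matrix theory. Convergence is almost sure and uniform over the users, and a short addition makes it uniform over the regularization parameter.

## I. Introduction

In a multi-user MIMO downlink, a signal that reaches an unintended user both interferes with that user and reveals information to it. The RCI precoder of Peel, Hochwald and Swindlehurst [2] controls this crosstalk through one parameter $\alpha$. Geraci, Egan, Yuan, Razi and Collings [1] optimized $\alpha$ for $K$ users and $K$ transmit antennas, when each message must be hidden from all the other users together. Their main result [1, Theorem 2, with Lemma 3] is that, at signal-to-noise ratio (SNR) $\rho$, the optimal large-system secrecy sum-rate is

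$$K\log_2\frac{9\rho+2+(6\rho+2)\sqrt{3\rho+1}}{4(4\rho+1)},\qquad\text{attained at}\qquad \alpha=\frac{K}{3\rho+1+\sqrt{3\rho+1}}.$$

The proof in [1] imports three almost sure limits, which go back to Nguyen and Evans [3], and omits the algebra of the optimization. The standard derivation of those limits has four ingredients: concentration of quadratic forms around traces, a rank-one perturbation bound, the Marchenko–Pastur theorem, and convergence of the derivative of the Stieltjes transform. Short proofs of the Marchenko–Pastur theorem, such as [4], supply the third ingredient through martingale concentration and a self-consistent equation. Deterministic equivalents were developed for correlated channels in [5]. In [6], the secrecy result was extended to unequal numbers of users and antennas, with uniformity in the regularization parameter.

A different tool is the bidiagonal reduction of Golub and Kahan [7], whose effect on Gaussian matrices was described by Silverstein [8] and by Dumitriu and Edelman [9]. Deift and Trogdon [10] and Paquette and Trogdon [11] used it to analyze iterative solvers for random linear systems, and these works are the closest to ours in method. A related recursive structure underlies the continued fraction of Honig and Xiao [12] for multistage receivers.

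In this paper, we use the bidiagonal reduction to approximate the precoding vector itself. The reduction is classical, and we include its short proof. Our contribution is to compare the RCI beam with an explicit geometric sequence. A scalar moment bound and one inner product then replace all four ingredients above. The limiting rate per user comes out directly as $[\log_2\{(1+2\rho t)/(1+\rho t^2)^2\}]^+$ with $0<t<1$, which is maximized in a few lines. Beyond elementary probability and linear algebra, we quote only the scalar wiretap coding theorem. As in [1], it serves only to show that the rate expression is achievable.

We write $(\cdot)^T$ for the transpose, $(\cdot)^\dagger$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm and $\mathbf e_k$ for the $k$-th coordinate vector. We also set $[x]^+=\max(x,0)$ and, for a random variable $X$, $\|X\|_6=(\mathrm E|X|^6)^{1/6}$.

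## II. System Model

The model is that of [1, Section IV]. A base station with $K$ antennas serves $K$ single-antenna users through

$$\mathbf y=\mathbf H\mathbf x+\mathbf n .$$

The entries of $\mathbf H$ are independent $\mathcal{CN}(0,1)$ variables, known and constant during transmission. The noise entries are independent $\mathcal{CN}(0,1/\rho)$ variables, where $\rho>0$. The average transmit power is at most one. We denote the $k$-th row of $\mathbf H$ by $\mathbf h_k^\dagger$ and the matrix of the other rows by $\mathbf H_{\tilde k}$.

The messages $m_1,\dots,m_K$ are independent. The users other than $k$ pool their observations $\mathbf y_{\tilde k}$ in order to learn $m_k$. A tuple of secrecy rates is achievable if it can be approached by codes of length $N\to\infty$ such that, for every $k$, both the error probability of user $k$ and the leakage $N^{-1}I(m_k;\mathbf y_{\tilde k}^N)$ tend to zero.

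## III. Linear Precoding

In this section, we express the secrecy rate of each user through two numbers, its signal power and its crosstalk power.

### A. Preliminaries

For $\alpha=K\xi>0$, the RCI precoder maps a vector $\mathbf u$ of code symbols to $\mathbf x=\mathbf W\mathbf u/\sqrt\gamma$, where

$$\mathbf W=[\mathbf w_1,\dots,\mathbf w_K]=\mathbf H^\dagger(\mathbf H\mathbf H^\dagger+\alpha\mathbf I)^{-1}=(\mathbf H^\dagger\mathbf H+\alpha\mathbf I)^{-1}\mathbf H^\dagger,\qquad \gamma=\sum_{k=1}^K\|\mathbf w_k\|^2. \tag{1}$$

The $k$-th beam delivers to its own user and to the other users, respectively, the powers

$$S_k=\frac{|\mathbf h_k^\dagger\mathbf w_k|^2}{\gamma},\qquad L_k=\frac{\|\mathbf H_{\tilde k}\mathbf w_k\|^2}{\gamma}.$$

Since $\mathbf H\mathbf W$ is Hermitian, the interference $\gamma^{-1}\sum_{j\ne k}|\mathbf h_k^\dagger\mathbf w_j|^2$ at user $k$ also equals $L_k$. The secrecy sum-rate defined in [1] is therefore

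$$R_s=\sum_{k=1}^K\left[\log_2\Big(1+\frac{\rho S_k}{1+\rho L_k}\Big)-\log_2(1+\rho L_k)\right]^+=\sum_{k=1}^K\left[\log_2\frac{1+\rho(S_k+L_k)}{(1+\rho L_k)^2}\right]^+. \tag{2}$$

### B. Achievable Secrecy Sum-Rates

For completeness we recall why (2) is achievable, following the idea of [1].

We use the Gaussian wiretap theorem in its random-coding form [13], [14]. Consider scalar complex Gaussian channels to a receiver and an eavesdropper, with SNRs $\rho_1$ and $\rho_2$ at input power $P$, and let $0<R<\log_2(1+\rho_1)-\log_2(1+\rho_2)$. Draw a codebook with independent $\mathcal{CN}(0,P)$ symbols, arranged in $2^{NR}$ bins of suitable size, and send a uniformly chosen word from the bin of the message. Then the error probability and the leakage per symbol, averaged over the codebook, tend to zero.

**Lemma 1.** *The secrecy sum-rate (2) is achievable.*

*Proof.* Fix $P<1$ and draw such a codebook independently for each user. To users of rate zero, send independent $\mathcal{CN}(0,P)$ symbols. On average over the other codebooks, the interference at user $k$ is independent white Gaussian noise, so $\rho_1=P\rho S_k/(1+P\rho L_k)$.

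Given the codebooks, $\mathbf y_{\tilde k}$ equals $\gamma^{-1/2}\mathbf H_{\tilde k}\mathbf w_ku_k+\mathbf n_{\tilde k}$ plus an independent signal. Deleting that signal can only increase the leakage. Matched filtering reduces what remains, without loss of information, to a scalar channel with $\rho_2=P\rho L_k$.

By the wiretap theorem and Markov's inequality, all $K$ error probabilities and leakages are small with probability tending to one over the codebooks. By Chebyshev's inequality, the average power tends to $P<1$ in probability. Choose codebooks with both properties and let $P\to1$. ∎

## IV. Large-System Analysis

In this section, we compute the limit of $R_s/K$ and maximize it. We parametrize $\xi$ by

$$\xi=\frac{t^2}{r},\qquad r=1-t,\qquad 0<t<1. \tag{3}$$

The map $t\mapsto\xi$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$.

### A. The Channel in Bidiagonal Form

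**Lemma 2** (Bidiagonal reduction [7]–[9]). *For each user $k$ there are unitary matrices $\mathbf U,\mathbf V$, depending on $\mathbf H$ and $k$, such that $\mathbf U\mathbf e_k=\mathbf e_1$ and*

$$\mathbf B\triangleq\frac{\mathbf U\mathbf H\mathbf V}{\sqrt K}=\begin{pmatrix}a_1&&&\\-b_1&a_2&&\\&\ddots&\ddots&\\&&-b_{K-1}&a_K\end{pmatrix},\qquad a_j,b_j\ge0 .$$

*The variables $Ka_j^2$ and $Kb_j^2$ are distributed as sums of $K-j+1$ and $K-j$ independent unit-mean exponentials, respectively.*

*Proof.* Move row $k$ to the top. Apply a unitary map to the columns that turns this row into $(\sqrt K a_1,0,\dots,0)$. The map depends only on that row, so the other rows still have independent $\mathcal{CN}(0,1)$ entries.

Next, apply a unitary map to rows $2,\dots,K$ that turns their first column into $(-\sqrt K b_1,0,\dots,0)^T$. This map depends only on that column, so the lower right block of size $K-1$ still has independent $\mathcal{CN}(0,1)$ entries. Here $Ka_1^2$ and $Kb_1^2$ are the squared norms of standard complex Gaussian vectors of lengths $K$ and $K-1$.

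Repeat on the block, keeping its first row on top. The later maps do not change the rows and columns already reduced. ∎

From now on we pad vectors and matrices with zeros and work with square-summable sequences. Thus $a_j=0$ for $j>K$ and $b_j=0$ for $j\ge K$. For user $k$, set

$$\varepsilon_k=\sum_{j\ge1}r^j\big(|a_j-1|+|b_j-1|\big).$$

**Lemma 3.** *For fixed $\xi>0$, $\max_k\varepsilon_k\to0$ almost surely as $K\to\infty$.*

*Proof.* Let $c$ be $a_j$ or $b_j$. Then $Kc^2$ is distributed as a sum of $\nu$ independent unit-mean exponentials, where $[K-j]^+\le\nu\le K$. Its sixth central moment is

$$\mathrm E(Kc^2-\nu)^6=15\nu^3+130\nu^2+120\nu\le3^6K^3. \tag{4}$$

Since $|c-1|\le|c^2-1|$, it follows that $\|c-1\|_6\le(3\sqrt K+j)/K\le4j/\sqrt K$. The triangle inequality gives

$$\|\varepsilon_k\|_6\le\frac8{\sqrt K}\sum_{j\ge1}jr^j=\frac{8}{\xi\sqrt K}.$$

By Markov's inequality and a union bound, $\Pr(\max_k\varepsilon_k>\delta)\le(8/(\delta\xi))^6K^{-2}$ for every $\delta>0$. This is summable in $K$, and the Borel–Cantelli lemma applies. ∎

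### B. Secrecy Sum-Rates in the Large-System Regime

The leading entries $a_j,b_j$ are close to one. We therefore compare $\mathbf B$ with the infinite first-difference matrix $\mathbf D$, which has $1$ on the diagonal and $-1$ just below it. The geometric sequence $\mathbf v=(r,r^2,r^3,\dots)^T$ satisfies $\mathbf D\mathbf v=(r,-tr,-tr^2,\dots)^T$ and

$$\mathbf e_1-\mathbf D\mathbf v=\frac tr\,\mathbf v,\qquad \mathbf D^T\mathbf v=t\,\mathbf v. \tag{5}$$

By (3), these identities give $(\mathbf D^T\mathbf D+\xi\mathbf I)\mathbf v=\mathbf D^T\mathbf e_1$. In other words, $\mathbf v$ is exactly the RCI beam for the channel $\mathbf D$. We now show that the true beam is close to it.

**Theorem 1.** *Fix $\xi>0$. Almost surely as $K\to\infty$, and uniformly in $k$,*

$$\gamma\to\frac{r^2}{1-r^2},\qquad S_k\to1-r^2,\qquad L_k\to t^2. \tag{6}$$

*Consequently $(R_s-R_{s,\infty})/K\to0$ almost surely, where*

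$$R_{s,\infty}=K\,[\log_2f(t)]^+,\qquad f(t)=\frac{1+2\rho t}{(1+\rho t^2)^2}. \tag{7}$$

*Proof.* Fix $k$ and let $\mathbf z=\sqrt K\,\mathbf V^\dagger\mathbf w_k$. By (1), $(\mathbf B^T\mathbf B+\xi\mathbf I)\mathbf z=\mathbf B^T\mathbf e_1$, and in particular $\mathbf z$ is real. Since $\mathbf B\mathbf z=\mathbf U\mathbf H\mathbf w_k$ and $\mathbf U\mathbf e_k=\mathbf e_1$,

$$K\|\mathbf w_k\|^2=\|\mathbf z\|^2,\qquad \gamma S_k=(\mathbf B\mathbf z)_1^2,\qquad \gamma L_k=\sum_{j\ge2}(\mathbf B\mathbf z)_j^2. \tag{8}$$

Put $\boldsymbol\Delta=\mathbf B-\mathbf D$ and $\mathbf d=\mathbf z-\mathbf v$. Bounding a norm by the sum of the absolute values of the entries gives $\|\boldsymbol\Delta\mathbf v\|\le\varepsilon_k$ and $\|\boldsymbol\Delta^T\mathbf v\|\le\varepsilon_k$. By (5),

$$(\mathbf B^T\mathbf B+\xi\mathbf I)\mathbf d=\mathbf B^T\Big(\frac tr\mathbf v-\boldsymbol\Delta\mathbf v\Big)-\xi\mathbf v=\frac tr\boldsymbol\Delta^T\mathbf v-\mathbf B^T\boldsymbol\Delta\mathbf v.$$

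Take the inner product with $\mathbf d$ and use $t/r=\sqrt{\xi/r}$:

$$\eta^2\triangleq\|\mathbf B\mathbf d\|^2+\xi\|\mathbf d\|^2\le\varepsilon_k\Big(\sqrt{\xi/r}\,\|\mathbf d\|+\|\mathbf B\mathbf d\|\Big)\le\frac{2\varepsilon_k}{\sqrt r}\,\eta .$$

Hence $\eta\le2\varepsilon_k/\sqrt r$, and

$$\|\mathbf z-\mathbf v\|\le\frac{2\varepsilon_k}{t},\qquad \|\mathbf B\mathbf z-\mathbf D\mathbf v\|\le\|\mathbf B\mathbf d\|+\varepsilon_k\le\frac{3\varepsilon_k}{\sqrt r}. \tag{9}$$

By Lemma 3, the three quantities in (8) thus converge, uniformly in $k$, to $\|\mathbf v\|^2$, $r^2$ and $t^2\|\mathbf v\|^2$. The constant $\gamma$ is the average over $k$ of the first quantity, and $\|\mathbf v\|^2=r^2/(1-r^2)$. This proves (6). Since $1-r^2+t^2=2t$, substitution in (2) gives (7). ∎

*Remark.* To match notation, [1] writes the limit as

$$K\left[\log_2\frac{1+\dfrac{\rho g^2}{[\rho+(1+g)^2]\,[g+\xi g']}}{1+\rho/(1+g)^2}\right]^+,\qquad g(\xi)=\frac12\sqrt{1+\frac4\xi}-\frac12 .$$

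Here $g$ is the positive root of $\xi g(1+g)=1$, so $g=r/t$, $1+g=1/t$ and $g+\xi g'=g^2/(1+2g)$. The numerator equals $(1+2\rho t)/(1+\rho t^2)$ and the denominator equals $1+\rho t^2$. The expression is therefore (7).

### C. Selection of the Optimal Regularization Parameter

Let $s=\sqrt{3\rho+1}$.

**Lemma 4.** *The rate $R_{s,\infty}$ has a positive maximum, attained only at $t=1/(s+1)$, that is, at*

$$\xi_{\mathrm{opt}}=\frac1{s(s+1)}=\frac1{3\rho+1+\sqrt{3\rho+1}}.$$

*Proof.* We have

$$f'(t)=\frac{2\rho\,(1-2t-3\rho t^2)}{(1+\rho t^2)^3}=\frac{2\rho\,[(1-t)^2-(st)^2]}{(1+\rho t^2)^3}.$$

On $[0,1]$ this has the sign of $1-t-st$. So $f$ increases strictly from $f(0)=1$ until $t=1/(s+1)$, and then decreases strictly. Equation (3) gives $\xi_{\mathrm{opt}}$. ∎

### D. Optimal Secrecy Sum-Rate

We can now conclude the proof of the main result of [1].

**Theorem 2.** *For every $\rho>0$,*

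$$\max_\xi R_{s,\infty}=K\log_2\frac{9\rho+2+(6\rho+2)\sqrt{3\rho+1}}{4(4\rho+1)}. \tag{10}$$

*With $\alpha=K\xi_{\mathrm{opt}}$, the RCI precoder almost surely achieves this secrecy sum-rate up to $o(K)$.*

*Proof.* At $t=1/(s+1)$, the relation $\rho=(s^2-1)/3$ gives

$$1+2\rho t=\frac{2s+1}{3},\qquad 1+\rho t^2=\frac{2(2s+1)}{3(s+1)}.$$

Therefore

$$f(t)=\frac{3(s+1)^2}{4(2s+1)}=\frac{3(2s^3+3s^2-1)}{4(4s^2-1)}=\frac{(6\rho+2)s+9\rho+2}{4(4\rho+1)},$$

where the second step multiplies the numerator and denominator by $2s-1$. Lemma 4 now gives (10). The last assertion follows from Lemma 1 and Theorem 1. ∎

### E. Channel-Dependent Regularization

The proof of the main theorem is complete. The same estimates also show that (10) cannot be improved asymptotically by tuning $\alpha$ to each channel realization. This was observed numerically in [1], and a result of this kind is proved in [6]. We include plain channel inversion, $\xi=t=0$, which is defined because $\mathbf H$ is almost surely invertible.

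**Corollary 1.** *Almost surely, $\sup_{\xi\ge0}|R_s-R_{s,\infty}|/K\to0$.*

*Proof.* Fix $\xi_0>0$, with parameters $t_0,r_0$ in (3).

First let $\xi\ge\xi_0$, so that $r\le r_0$. The matrix $\mathbf B$ does not depend on $\xi$, and $\varepsilon_k/r$ is nondecreasing in $r$. Thus $\max_k\varepsilon_k/r\to0$ uniformly in this range. By (4), each entry of $\mathbf B$ exceeds $2$ in absolute value with probability at most $K^{-3}$. Applying this to the $2K-1$ entries for user $1$ shows that, almost surely, $\mathbf H/\sqrt K$ has operator norm at most $4$ for all large $K$. Then (9) gives

$$\|\mathbf z-\mathbf v\|\le 2\varepsilon_k/t_0,\qquad \|\mathbf B\mathbf z-\mathbf D\mathbf v\|\le(8/t_0+1)\,\varepsilon_k .$$

As $\|\mathbf v\|\ge r$, both errors are $o(\|\mathbf v\|)$, uniformly in $k$ and $\xi\ge\xi_0$. Dividing (8) by $\|\mathbf v\|^2$ shows that $S_k$ and $L_k$, and hence $R_s/K$, converge uniformly in this range.

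Now let $0\le\xi\le\xi_0$. We have $S_k\le1/\gamma$, because $\mathbf 0\preceq\mathbf H\mathbf W\preceq\mathbf I$. Also, $\gamma=\operatorname{tr}\{\mathbf H\mathbf H^\dagger(\mathbf H\mathbf H^\dagger+K\xi\mathbf I)^{-2}\}$ decreases in $\xi$. Hence

$$0\le\frac{R_s}K\le\log_2\Big(1+\frac\rho{\gamma(\xi_0)}\Big)\to\log_2\big(1+\rho(r_0^{-2}-1)\big),\qquad 0\le\frac{R_{s,\infty}}K\le\log_2(1+2\rho t_0).$$

Both limiting bounds vanish as $\xi_0\to0$ along a sequence. ∎

## V. Conclusions

In this paper, we derived the optimal regularization parameter and the optimal secrecy sum-rate of [1] directly from the channel model. In bidiagonal coordinates the RCI beam tends to $(r,r^2,\dots)$. Its normalized signal power is $1-r^2$ and its normalized crosstalk power is $(1-r)^2$, and these two numbers determine the rate.

The argument relies on the unitary invariance of the Gaussian channel, which is the setting of [1]. For correlated or non-Gaussian fading, Lemma 2 is not available, and resolvent methods such as those of [5] remain the more general tool.
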